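\documentclass[12pt]{iopart}
\usepackage{cite}
\usepackage{amsfonts}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Does local scale invariance hold anywhere in the ageing regime ?]
      {Does local scale invariance hold anywhere in the\\ ageing regime of the contact process ?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the response function of the critical 1+1-dimensional contact process is incompatible with the original, the generalized and the logarithmic version of local scale invariance. The autoresponse has a cusp $(t/s-1)^\delta$ which none of them can produce, and the predicted space-time form fails on every interval of $t/s$.
\end{abstract}

\parskip 2mm
\vglue 5mm

\noindent
In the one-dimensional contact process~\cite{Harris,Liggett,Hin} every site $x\in\Z$ is either active or inactive. An active site recovers at rate $1$ and activates each of its two neighbors at rate $\lambda/2$. Activity can survive forever only if $\lambda$ exceeds a threshold $\lambda_c$, and the transition at this point is the standard example of the directed percolation (DP) class. We work at $\lambda=\lambda_c$ and start from a fully occupied lattice at time $0$. The density $\rho(t)$ is then expected to decay as $t^{-\delta}$ with $\delta\approx 0.159$, while the correlation length grows as $t^{1/z}$ with $z\approx1.58$.

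Ageing in this model was studied numerically by Enss \textit{et al.}~\cite{Enss} and by Ramasco \textit{et al.}~\cite{Ramasco}. The central quantity is the response $R(t,s;x)$, defined as the increase of the mean activity of site $x$ at time $t$ when the origin is activated at time $s<t$. The autoresponse $R(t,s)=R(t,s;0)$ is believed to obey dynamical scaling, meaning that
\begin{equation}
\label{Scaling}
f_R(\xi)=\lim_{s\to\infty}s^{1+a}\,R(\xi s,s)
\end{equation}
exists for all $\xi>1$ and is not identically zero. The theory of \textit{local scale invariance} (LSI)~\cite{Henkel02} goes further and makes two predictions for the scaling limit,
\begin{eqnarray}
\label{LSIauto}
f_R(\xi)=\xi^{1+a'-\lambda_R/z}\,(\xi-1)^{-1-a'}\,P\Big(\ln\xi,\,\ln(\xi-1)\Big)\,,\\
\label{LSIspace}
R(t,s;x)=R(t,s)\,F\Big(x/(t-s)^{1/z}\Big)\,.
\end{eqnarray}
Here $\lambda_R$ is the autoresponse exponent. In the original theory $P$ is a constant and $a'=a$. The \textit{generalized} theory~\cite{HEP} treats $a'$ as a free exponent, and in the \textit{logarithmic} theory~\cite{HenkelLog} $P$ is a quadratic polynomial. The factorization~(\ref{LSIspace}) is common to all three. It also follows from the generalized time-translation invariance proposed more recently in Ref.~\cite{Henkel25}.

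Hinrichsen~\cite{Hin06} found by simulations that the original prediction fails and that the generalized one deviates from the data close to $\xi=1$. Baumann and Gambassi~\cite{BG} found a violation of both at first order in $\epsilon=4-d$, and they obtained the relation $\lambda_R/z=1+\delta+d/z$ from scaling arguments. However, these results left two possibilities open in one dimension. First, Henkel, Enss and Pleimling~\cite{HEP} attributed the deviations to a crossover, so that LSI might still be exact above some threshold $\xi_c$ (see the note in Ref.~\cite{Hin06}). Second, the logarithmic theory was later reported to fit the data in the whole range where scaling is observed~\cite{HenkelLog,Tutorial}.

In the present work both possibilities are excluded by a proof. Let $u=t-s$, and let $G(u,x)$ be the pair-connectedness function, i.e.\ the probability that a single seed at the origin makes site $x$ active after time $u$. We write $G(u)=G(u,0)$. As the length scale we use
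\begin{equation}
\label{Width}
w(t)=\Big\langle \max_{0\le\tau\le t}X_\tau\Big\rangle\,,
\end{equation}
where $X_\tau$ is the rightmost active site of the process started from the half-line $x\le0$. This is the length that is usually written as $t^{1/z}$. The letters $c,C$ denote positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. We will show that the following statements hold as soon as $s$ and $u$ are sufficiently large.
\begin{quote}
\begin{itemize}
\item[(a)] Uniformly in $u\le s$ one has $G(u)\asymp\rho(u)^2$ and
\begin{equation}
\label{ResultA}
1-\frac{R(t,s)}{G(u)}\;\asymp\;\frac{\rho(t)}{\rho(u)}\,.
\end{equation}
Moreover, there is an $\alpha>0$ such that
\begin{equation}
\label{RhoBounds}
c\,(u/t)^{1/2-\alpha}\;\le\;\rho(t)/\rho(u)\;\le\;C\,(u/t)^{\alpha}\,.
\end{equation}
\item[(b)] Uniformly in the ratio $t/s$,
\begin{equation}
\label{ResultB}
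R(t,s)\;\asymp\;\rho(u)\,\rho(\min\{s,u\})\;\frac{s\,w(s)}{t\,w(t)}\,.
\end{equation}
\item[(c)] Fix $0<\sigma_1<\sigma_2$ and let $R_i(x)=R(s_i+u,s_i;x)$ with $s_i=\sigma_iu$. There is a $c>0$, depending only on $\sigma_1,\sigma_2$, such that for all $x$
\begin{equation}
\label{ResultC}
R_2(x)\;\ge\;(1+c)^{\lfloor |x|/w(u)\rfloor}\,R_1(x)\,.
\end{equation}
For every fixed $K$ one has $R_i(x)\asymp\rho(u)^2$ in the range $|x|\le Kw(u)$.
\end{itemize}
\end{quote}
Neither a scaling limit nor the existence of critical exponents is assumed here.

Let us first see what these statements imply for LSI. If the limit~(\ref{Scaling}) does not exist, the prediction~(\ref{LSIauto}) fails trivially, so suppose that it does. Then Eq.~(\ref{ResultB}) gives $\rho(s)\asymp s^{-\delta}$ with $2\delta=1+a$, and Eq.~(\ref{RhoBounds}) gives $0<\delta<1/2$. The function $\Phi(\xi)=(\xi-1)^{2\delta}f_R(\xi)$ is the limit of $u^{2\delta}R(t,s)$ at fixed $\xi=t/s$. According to~(a) we have
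\[
u^{2\delta}G(u)-u^{2\delta}R(t,s)\asymp(\xi-1)^\delta \qquad (1<\xi\le2)\,.
\]
Thus the upper and lower limits of $u^{2\delta}G(u)$ differ by at most $C(\xi-1)^\delta$. As $\xi$ is arbitrary, $u^{2\delta}G(u)$ converges to some $G_0>0$, and we obtain
\begin{equation}
\label{Cusp}
G_0-\Phi(\xi)\;\asymp\;(\xi-1)^{\delta}\qquad(1<\xi\le2)\,.
\end{equation}
In particular, the ageing regime joins the quasi-stationary regime as $\xi\to1$, as argued in Ref.~\cite{Hin06}. Eq.~(\ref{Cusp}) shows that it does so with a \textit{cusp} whose exponent is $\delta$.

No function of the form~(\ref{LSIauto}) has such a cusp, whatever the exponents and whatever the degree of $P$. To see this, put $y=\xi-1$ and expand the factors that are analytic at $y=0$. This gives $\Phi=y^{\kappa}[Q(\ln y)+O(y|\ln y|^k)]$ with a real number $\kappa$, a nonzero polynomial $Q$ and an integer $k$. A finite nonzero limit for $y\to0$ requires $\kappa=0$ and $Q=G_0$. But then $G_0-\Phi=O(y|\ln y|^k)$, which contradicts Eq.~(\ref{Cusp}) since $\delta<1$. The argument is unchanged if the normalization in Eq.~(\ref{Scaling}) contains an additional power of $\ln s$, as logarithmic LSI allows, because $\ln t/\ln u\to1$ at fixed $\xi$.

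Statement~(c) removes the possibility of a threshold $\xi_c$. Eq.~(\ref{LSIspace}) says that at a given time difference the profile $R(t,s;x)/R(t,s)$ does not depend on the age of the system. According to~(c), however,
\begin{equation}
\frac{R_2(x)/R_2(0)}{R_1(x)/R_1(0)}\;\ge\;c\,(1+c)^{\lfloor|x|/w(u)\rfloor}\,.
\end{equation}
This exceeds $2$ at a fixed value of $x/w(u)$, where both responses are still of the same order as the autoresponse. Hence \textit{no two values of $t/s$ have the same scaled profile}, and Eq.~(\ref{LSIspace}) cannot hold on any interval of $t/s$, for any function $F$. Finally, if $w(t)\asymp t^{1/z}$, statement~(b) gives $f_R(\xi)\asymp\xi^{-1-\delta-1/z}$ for $\xi\ge2$. This proves the relation $\lambda_R/z=1+\delta+1/z$ of Ref.~\cite{BG} in one dimension, given that scaling holds.

\vglue 2mm

The proofs use the graphical representation of the contact process~\cite{Liggett}. Each time line $\{x\}\times\mathbb{R}$ carries crosses at rate $1$ and arrows to each neighbor at rate $\lambda/2$, all placed by independent Poisson processes. We refer to crosses and arrows as \textit{marks}. A \textit{path} runs upward in time, never passes a cross, and may follow arrows. We write $A\to B$ if a path leads from $A$ to $B$, and $L_r=\Z\times\{r\}$. Site $x$ is active at time $t$ if $L_0\to(x,t)$. An activation at $(0,s)$ changes this site precisely if it reaches it and the initial state does not, so that
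\begin{equation}
\label{Graphical}
R(t,s;x)=\Prob\Big((0,s)\to(x,t),\;L_0\not\to(x,t)\Big)\,.
\end{equation}
The law of the marks is invariant under translations, under reflection, and under reversal of time and arrows. Hence $\rho(t)$ is also the survival probability of a seed.

An event is \textit{increasing} if it is preserved by adding arrows and removing crosses. We use two standard inequalities~\cite{Liggett,BezGri}. By the Harris inequality, increasing events are positively correlated, and so are decreasing ones. By the BK inequality, if a path joining two given sets in a bounded region exists with probability $p$, then $k$ disjoint such paths exist with probability at most $p^k$.

In one dimension two paths cannot exchange their order without meeting. This implies the following \textit{crossing rule}: if a box is crossed horizontally in both directions, then the lower end of any vertical crossing $\gamma$ is connected inside the box to the upper end of any other vertical crossing $\gamma'$. Indeed, suppose that $\gamma$ starts to the left of $\gamma'$. Follow $\gamma$ until it meets the left-right crossing and then follow the latter to the right side. This path has to meet $\gamma'$.

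Criticality enters only through the following \textit{crossing estimates}. Call a box \textit{of scale $n$} if its width and height agree with $w(n)$ and $n$ up to bounded factors. Constants may depend on these bounds, and widths are rounded to integers. Then for large $n$
\begin{equation}
\label{RSW}
c\;\le\;\Prob(\mbox{a given box of scale $n$ is crossed})\;\le\;1-c\,,
\end{equation}
both for vertical and for left-right crossings. Furthermore, there are constants $\alpha>0$ and $K_0\ge2$ such that for large $n$ and all $K\ge1$
\begin{equation}
\label{Growth}
w(Kn)\le 2K^{1-2\alpha}\,w(n)\,,\qquad w(K_0n)\ge2w(n)\,.
\end{equation}
Estimates of this kind are due to Duminil-Copin, Tassion and Teixeira~\cite{DTT}. Since their proof is written for bond DP, a proof for the contact process is given in the note at the end. From these estimates we derive four tools.

\textit{Shields.} Let $B$ be a box of scale $n$, and let $B^+$ be obtained by adding margins of scale $n$ on both sides and below. We call $B$ \textit{shielded} if the lateral margins are not crossed horizontally and the lower margin is not crossed vertically (the corners count as part of both). Then no path from the boundary or the exterior of $B^+$ reaches $B$. This event is decreasing and does not involve the marks in $B$. By Eq.~(\ref{RSW}) and the Harris inequality its probability is at least $c$. A time-reversed shield prevents paths that start in $B$ from escaping.

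\textit{Nets.} Fix $\varepsilon>0$ and call a path \textit{long} if it lasts for a time $\varepsilon n$ or covers a distance $\varepsilon w(n)$. Cut a box $B$ of scale $n$ into a bounded number of columns and rows of scale $n$, thinner than $\varepsilon w(n)/3$ and $\varepsilon n/3$, respectively. We say that $B$ contains a \textit{net} if every column is crossed vertically and every row is crossed in both directions. This event is increasing and has probability at least $c$. A net glues paths together: if $\gamma,\gamma'$ are long paths in $B$ and $\gamma'$ starts at least $\varepsilon n$ after the end of $\gamma$, then the start of $\gamma$ is connected in $B$ to the end of $\gamma'$. In fact, a long path either traverses a column and meets its crossing, or it traverses a row vertically and the crossing rule applies. Thus $\gamma$ leads into a column crossing, and a column crossing leads into $\gamma'$. The crossing rule, applied to a row between $\gamma$ and $\gamma'$, joins the two. Below, $\varepsilon$ is always a suitably small constant.

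\textit{Arms.} A \textit{forward arm} of scale $n$ is a path from the midpoint of the bottom of a box of scale $n$ to its top or sides, stopped on arrival. \textit{Backward arms} are defined by time reversal. A seed which survives up to the top of the box has an arm. Conversely, an arm can be glued by a net to a later vertical crossing, so that $\rho(Kn)\ge c\,\Prob(\mbox{arm})$ for any fixed $K$. Therefore
\begin{equation}
\label{Arm}
\Prob(\mbox{arm of scale }n)\;\asymp\;\rho(n)\;\asymp\;\rho(2n)\,.
\end{equation}

\textit{Replicas.} The event in Eq.~(\ref{Graphical}) is neither increasing nor decreasing, but it can be made monotone by using two independent copies $\omega,\omega'$ of the marks. Let $S$ be a fixed subset of finitely many lines $L_r$, and let $A_S(\omega)$ be the set of points reached from $S$, including $S$ itself. A path is called \textit{$S$-free} if it avoids $A_S$, or equivalently if its end point does. We claim that \textit{the collection of $S$-free paths has the same law as the collection of $\omega'$-paths which avoid $A_S(\omega)$}.

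To see this, define $\omega''$ by taking the crosses at a site and the arrows leaving it from $\omega$ while the site belongs to $A_S(\omega)$, and from $\omega'$ otherwise. The choice depends only on the past, so $\omega''$ is again a Poisson configuration with the same rates. Marks at inactive sites do not influence the process, hence $A_S(\omega'')=A_S(\omega)$. Outside this set $\omega''$ agrees with $\omega'$, which proves the claim. The same independence outside a cluster underlies the two-type process of Ref.~\cite{DS} and the correlation inequalities of Ref.~\cite{BHK}.

In the replica picture the existence of a free path of prescribed geometry is increasing in $\omega'$ and decreasing in $\omega$. By the Harris inequality all events with this monotonicity are positively correlated. An example is the event that $B$ is \textit{cleared}, by which we mean that it is shielded in $\omega$ and contains a net in $\omega'$. Its probability is at least $c$. If $S$ meets $B^+$ at most in its lower edge, then all $\omega'$-paths in a cleared box are free, and long ones can be glued.

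\vglue 2mm

We now turn to the proof of~(a), abbreviating $w(n)$ by $w_n$. Suppose first that $|x|\le Kw_u$ and $s\ge u/K$. A forward arm at $(0,s)$ and a backward arm at $(x,t)$, in boxes of width $2w_u$ and height $u/3$, can be glued by a net in $[-(K+1)w_u,(K+1)w_u]\times[s,t]$. Independently, this box is shielded from $L_0$ with probability at least $c$. On the other hand, cutting a path at half time gives $G(u,x)\le\rho(u/2)^2$. Hence
\begin{equation}
\label{Bulk}
c\,\rho(u)^2\;\le\;R(t,s;x)\;\le\;G(u,x)\;\le\;C\rho(u)^2\,.
\end{equation}
The bounds on $G$ were obtained for bond DP by Sakai~\cite{Sakai}. Eq.~(\ref{Bulk}) gives the first assertion of~(a) and the last assertion of~(c).

Now let $u\le s$. By Eq.~(\ref{Graphical}) the difference $D=G(u)-R(t,s)$ is the probability that both $(0,s)\to(0,t)$ and $L_0\to(0,t)$. To prove Eq.~(\ref{ResultA}) we have to show that $D\asymp\rho(u)\rho(t)$. A path from $L_0$ to $(0,t)$ exists with probability $\rho(t)$, and its final piece is a backward arm in $[-w_u,w_u]\times[t-u/3,t]$. A net glues a forward arm at $(0,s)$ of height $u/3$ to this piece. All three events are increasing, so $D\ge c\rho(u)\rho(t)$.

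For the upper bound let $q$ be the probability that $L_0\to[-w_u,w_u]\times\{s\}$. The final piece of such a path in $[-2w_u,2w_u]\times[s-u/2,s]$ is long. Gluing it to a backward arm at $(0,t)$ gives
\begin{equation}
\label{Quasi}
\rho(t)\;\ge\;c\,q\,\rho(u)\,.
\end{equation}
On the event defining $D$, the path from $L_0$ passes through a point $(x,s)$ with $kw_u\le|x|<(k+1)w_u$ for some $k\ge0$. For given $k$ and given sign of $x$, this point is reached with probability at most $q$. During $[s,t]$ the path then has to cross the $k-1$ strips of width $w_u$ which separate it from $[-w_u,w_u]$. In addition there are a forward arm in $[-w_u,w_u]\times[s,s+u/2]$ and a backward arm in $[-w_u,w_u]\times[s+u/2,t]$. These requirements involve disjoint sets of marks, so that by Eqs.~(\ref{RSW}), (\ref{Arm}) and (\ref{Quasi})
\begin{equation}
D\;\le\;C\rho(u)^2\,q\,\sum_{k\ge0}(1-c)^{k-1}\;\le\;C\rho(u)\rho(t)\,.
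\end{equation}

It remains to verify Eq.~(\ref{RhoBounds}), which is a two-scale version of known bounds on the survival probability~\cite{DST,DTT}. The box $[0,w_t]\times[0,2s]$ is crossed vertically with probability at least $c$. At time $s$ the crossing lies in one of at most $Cw_t/w_u$ intervals of length $2w_u$, and this interval is connected both to $L_0$ and to $L_{2s}$. Thus $q^2w_t/w_u\ge c$, and the lower bound follows from Eqs.~(\ref{Growth}) and~(\ref{Quasi}). For the upper bound consider the nested boxes $[-w_n,w_n]\times[0,n]$ with $n=K_0^ku\le t$. A seed which survives until time $t$ has an arm in the smallest box, and all the time-reversed shields between consecutive boxes have to fail. These events are independent, so $\rho(t)\le C\rho(u)(1-c)^{\ln(t/u)/\ln K_0}$. Decreasing $\alpha$ if necessary, this completes the proof of~(a).

\vglue 2mm

Next we prove Eq.~(\ref{ResultC}). By symmetry we may take $x>0$. After a shift of time, $R_i(x)$ is the probability of an $L_{-s_i}$-free path from $(0,0)$ to $(x,u)$. Let $k=\lfloor x/w_u\rfloor$ and choose disjoint intervals $J_1,\ldots,J_k$ between $0$ and $x$, with lengths between $w_u/2$ and $w_u$. For every subset $U\subset\{1,\ldots,k\}$ we open the corresponding windows in the line $L_{-s_1}$, defining
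\begin{equation}
S_U\;=\;L_{-s_2}\;\cup\;\Big(\Z\setminus\bigcup_{j\in U}J_j\Big)\times\{-s_1\}\,.
\end{equation}
Let $E_U$ be the event that $S_U$-free paths lead to $(x,u)$ from $(0,0)$ and from each window $J_j\times\{-s_1\}$ with $j\in U$. On $E_U$ the set of windows connected to $(x,u)$ is exactly $U$, so these events are mutually exclusive. Each of them contributes to $R_2(x)$.

An $L_{-s_1}$-free path from $(0,0)$ to $(x,u)$ is also $S_U$-free. Hence an $S_U$-free path between these points exists with probability at least $R_1(x)$. In the replica picture for $S_U$, let $B_j$ be the product of the middle third of $J_j$ with $[-s_1,u]$, and let $B_j^+=J_j\times[-s_2,u]$. For each $j\in U$ we require in addition that $B_j$ is shielded in $\omega$ and crossed vertically in $\omega'$. These vertical crossings are free, and the free path from $(0,0)$ to $(x,u)$ has to meet each of them. Thus $E_U$ occurs, and the Harris inequality gives $\Prob(E_U)\ge c^{|U|}R_1(x)$. Summing over $U$ we obtain $R_2(x)\ge(1+c)^kR_1(x)$, which proves~(c).

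\vglue 2mm

Finally we prove~(b). For $s\ge t/20$ it is contained in Eq.~(\ref{Bulk}), so let $s<t/20$. We have to show that
\begin{equation}
\label{Goal}
R(t,s)\;\asymp\;\rho(s)\rho(t)/N\,,\qquad N=\frac{t\,w_t}{s\,w_s}\,.
\end{equation}
Here $N$ is the number of cells of scale $s$ in a box of scale $t$. The idea is that the number of cells which contain the earliest point of a large backward cluster is of order one. A similar counting yields the universal arm exponents of isotropic percolation (see e.g.~\cite{Nolin}).

For the lower bound let $E_-$ be the event that an $L_0$-free path leads from $[-w_s,w_s]\times\{2s\}$ to $L_{t/2}$ within the strip $|x|\le5w_t$. With probability at least $c$ the box $B=[-w_t,w_t]\times[t/8,3t/4]$ is crossed vertically and shielded in $B^+=[-2w_t,2w_t]\times[t/16,3t/4]$. Let $p$ be the upper end of the crossing. All paths ending at $p$ stay in $B^+$, and the infimum $r^*$ of their starting times lies in $[t/16,t/8]$. Let $r$ be the multiple of $s$ with $r<r^*\le r+s$. Then $p$ is reached from $L_{r+2s}$ but not from $L_r$. Consequently the translate of $E_-$ by $(2jw_s,r)$ occurs for some integer $j$ with $|2jw_s|\le3w_t$. There are at most $CN$ possible pairs $(j,r)$, hence $\Prob(E_-)\ge c/N$.

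In the replica picture for $L_0$ we intersect $E_-$ with four further events. We ask for a forward $\omega'$-arm at $(0,s)$ in $[-w_s,w_s]\times[s,3s/2]$ and for a backward $\omega'$-arm at $(0,t)$ in $[-w_t,w_t]\times[3t/4,t]$, and we ask that $[-2w_s,2w_s]\times[s,3s]$ and $[-5w_t,5w_t]\times[t/4,t]$ are cleared. The path of $E_-$ has a long piece in each of the cleared boxes and is therefore glued to both arms. The result is a free path from $(0,s)$ to $(0,t)$. By the Harris inequality $R(t,s)\ge c\rho(s)\rho(t)/N$.

For the upper bound let $E_+$ be the event that an $L_0$-free path leads from the box $B_0=[-w_s,w_s]\times[s,2s]$ to $L_{t/2}$. In the replica picture a free path from $(0,s)$ to $(0,t)$ contains a forward $\omega'$-arm in $B_0$, a free path from its last visit to $B_0$ up to time $t/2$, and an $\omega'$-path from $L_{t/2}$ to $(0,t)$. These three pieces use disjoint sets of marks of $\omega'$, and only the second condition involves $\omega$. Therefore
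\begin{equation}
\label{UpperB}
R(t,s)\;\le\;C\rho(s)\rho(t)\,\Prob(E_+)\,.
\end{equation}
Neighboring translates of $E_+$ may be realized by paths that merge, so we localize the event before counting. Let $J=[-3w_s,3w_s]$ and $S=L_{-s}\cup(\Z\setminus J)\times\{0\}$, and let $E_*$ be the event that an $S$-free path leads from $J\times\{0\}$ to $L_{t/2}$. The path in $E_+$ is $S$-free. In the replica picture for $S$ we clear the box $[-2w_s,2w_s]\times[0,3s]$, with $B^+=J\times[-s,3s]$, and ask for a vertical $\omega'$-crossing of $[-2w_s,2w_s]\times[0,s/2]$. This crossing is glued to the initial piece of any free path from $B_0$ to $L_{t/2}$, so $\Prob(E_*)\ge c\,\Prob(E_+)$.

Now translate $E_*$ by $(7jw_s,is)$ with integers $0\le j\le w_t/w_s$ and $0\le i\le t/4s$. There are at least $N/4$ such translates, and paths which realize two different ones are disjoint. For if $i<i'$, the first path passes through the line $L_{(i'-1)s}$, while if $i=i'$ it starts outside the window of the second event. In both cases it is reached from the source set of the second event, whose path is free. All these paths start in $[-3w_t,10w_t]\times[0,t/4]$ and reach $L_{t/2}$, so each of them breaks a time-reversed shield around this box. By the BK inequality the mean number of translates that occur is at most $\sum_{k\ge1}(1-c)^k$. Thus $\Prob(E_*)\le C/N$, and with Eq.~(\ref{UpperB}) the proof of Eq.~(\ref{Goal}) is complete.

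\vglue 2mm

In summary, the autoresponse of the critical 1+1-dimensional contact process has been determined up to constant factors for all $t/s$, together with its leading correction near $t/s=1$. This correction is incompatible with the autoresponse predicted by LSI, including logarithmic extensions with a polynomial of any degree. The predicted space-time response fails on every interval of $t/s$, so the symmetry cannot be rescued by restricting it to $t/s>\xi_c$. The proof does not establish that a scaling limit exists. It also does not rule out an accidental agreement with Eq.~(\ref{LSIauto}) at $x=0$ on an interval away from $\xi=1$, or the use of LSI as an asymptotic description for $t/s\to\infty$.

Two further remarks are heuristic. First, the smallness of $\delta$ suggests why fits with $a'\ne a$ or with logarithms work so well: the correction in Eq.~(\ref{Cusp}) shrinks only by a factor of about $0.7$ per decade. In Ref.~\cite{HEP} the ratio of the ageing to the quasi-stationary response was reported to be about $0.3$ at $\xi-1=10^{-1}$ and about $0.8$ at $\xi-1=10^{-4}$, without reaching a plateau. The corresponding values of $1-(\xi-1)^\delta$ are $0.31$ and $0.77$, although the proof does not fix the amplitude. Second, the cusp is what an operator product expansion would suggest, since at short time differences the product of the density and the response field contains the density itself, whose mean is $\rho(t)$. It should therefore occur in all dimensions $d<4$. Indeed, expanding the one-loop result of Ref.~\cite{BG} (Eqs.~(12) and (32) there) in $y=1-s/t$, one finds that the space-integrated response, divided by its quasi-stationary limit, equals $1-2y+\frac{\epsilon}{2}\,y\ln y$ up to terms of order $\epsilon y$, $y^2$ and $\epsilon^2$. This is the expansion of $1-[2+O(\epsilon)]\,y^\delta$ with the known value $\delta=1-\epsilon/4$. On this view LSI describes DP only in the mean-field case, where $\delta=1$ and the cusp becomes an analytic correction.

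\vglue 8mm

{\bf \noindent Note:}\\
Here we prove Eqs.~(\ref{RSW}) and~(\ref{Growth}) for the contact process. The method is that of Ref.~\cite{DTT}. Let $V(m,n)$ and $H(m,n)$ be the probabilities that $[0,m]\times[0,n]$ is crossed vertically and from left to right, and let $\bar V=1-V$, $\bar H=1-H$. For increasing events the Harris inequality gives $1-\Prob(\bigcup_iE_i)\ge\prod_i(1-\Prob(E_i))$, which is known as the square-root trick.

\textit{(i) Wider and higher boxes.} For integers $l>k\ge1$ and $L\ge1$,
\begin{eqnarray}
\label{EasyV}
\bar V(L,n)\;\ge\;\Big[\bar V(l,n)\,\bar H(k,n)^2\Big]^{1+L/(l-k)}\,,\\
\label{EasyH}
\bar H(k,Ln)\;\ge\;\Big[\bar H(k,2n)\,\bar V(k,n)\Big]^{L}\,.
\end{eqnarray}
Indeed, a vertical crossing whose leftmost position lies in $[j(l-k),(j+1)(l-k))$ either stays in $[j(l-k),j(l-k)+l]$ or crosses the rightmost part of width $k$ of this strip in one of the two directions. A horizontal crossing which starts during $[jn,(j+1)n)$ either ends by time $(j+2)n$ or crosses $[0,k]\times[(j+1)n,(j+2)n]$ vertically. In both cases the square-root trick gives the claim.

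\textit{(ii) Longer crossings.} We first show that
\begin{equation}
\label{Key}
H(11m,2\ell)\;\ge\;H(8m,\ell)^2\,\Big(1-\bar V(10m,2\ell)^{1/2}\Big)\,.
\end{equation}
Suppose that $[0,8m]\times[\ell,2\ell]$ is crossed from left to right. Let $\Gamma$ be the uppermost crossing, with position $\Gamma(r)$ at times $r_0\le r\le r_1$. It is determined by the marks on and above it, an arrow being located at its tail. Given $\Gamma$, the marks are therefore unconditioned in the reflection-symmetric region consisting of the points with $|x|\le5m$ and either $0\le r<r_0$, or $r_0\le r\le r_1$ and $|x|>\Gamma(r)$. A vertical crossing of $[-5m,5m]\times[0,2\ell]$ has to leave this region through $\Gamma$ or through its mirror image. By symmetry and the square-root trick, a path in this region leads from $L_0$ to $\Gamma$ with conditional probability at least $1-\bar V(10m,2\ell)^{1/2}$. In that case there is a path $\gamma$ from $L_0$ which stays in $[-5m,5m]$ until time $\ell$ and reaches $x=8m$ by time $2\ell$. The existence of such a path is an increasing event. Now require also a left-right crossing of $[-3m,5m]\times[0,\ell]$. Either it meets $\gamma$, or $\gamma$ passes to its left. In both cases $[-3m,8m]\times[0,2\ell]$ is crossed from left to right, and Eq.~(\ref{Key}) follows from the Harris inequality.

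Let $g(p)$ stand for positive functions, independent of $m$, $n$ and $\lambda$, which tend to $1$ as $p\to1$. We claim that
\begin{equation}
\label{Hard}
\fl V(10m,n),\;H(8m,2n)\ge p\quad\Longrightarrow\quad V(10m,8n),\;H(11m,4n)\ge g(p)\,.
\end{equation}
By Eq.~(\ref{Key}) with $\ell=2n$ it suffices to bound $V(10m,8n)$. Divide time into intervals $I_i$ of length $n/8$. By the square-root trick and translation invariance there is a $b\ge0$ such that, with probability at least $1-(1-p)^{1/256}$, the strip $[0,8m]$ has a left-right crossing which starts during $I_0$ and ends during $I_b$.

If $b\ge2$, we require such crossings from $I_i$ to $I_{i+b}$ for $i=0,\ldots,65$, in alternating directions. They can be joined one after the other: each new crossing starts on the side on which the path constructed so far ends, and it is under way when that path ends, so the two must meet. Hence $V(8m,8n)\ge g(p)$. If $b\le1$, then $H(8m,n/4)\ge g(p)$, and Eq.~(\ref{Key}) gives $H(10m,n/2)\ge g(p)$. The crossing rule now joins vertical crossings of the boxes $[0,10m]\times[in/2,in/2+n]$, $i=0,\ldots,14$, in their overlaps. This proves Eq.~(\ref{Hard}).

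Call a site $(j,i)$ \textit{open} if $[jm,(j+10)m]\times[4in,4(i+2)n]$ is crossed vertically and both strips $[(j-1)m,(j+10)m]$ and $[jm,(j+11)m]$ are crossed in both directions during $[4(i+1)n,4(i+2)n]$. Under the hypothesis of Eq.~(\ref{Hard}) this has probability at least $g(p)$. By the crossing rule, any sequence of open sites $(j_i,i)$ with $|j_{i+1}-j_i|\le1$ is accompanied by a path of the contact process.

\textit{(iii) Criticality.} Put $V_m=V(10m,n)$ and $H_m=H(9m,2n)$. There is an $\eta>0$ such that at $\lambda_c$, for all $m$ and $n$,
\begin{equation}
\label{Criterion}
\max\{V_m,H_m\}\ge\eta\,,\qquad\min\{V_m,H_m\}\le1-\eta\,.
\end{equation}
Crossing probabilities are continuous in $\lambda$, so a violation would persist near $\lambda_c$. Suppose that the first inequality fails. Tile the plane by cells of size $9m\times n$, and call a cell bad if a path starting in it gets beyond the neighboring cells. By Eq.~(\ref{EasyV}) this has probability at most $V(27m,n)+2H_m\le86\eta$. An infinite path requires an infinite connected set of bad cells. The dependence between cells has finite range, so for small $\eta$ a Peierls argument excludes this, and the process would die out for some $\lambda>\lambda_c$. If the second inequality fails, the open sites of step~(ii) form an oriented percolation model with finite range of dependence and density at least $g(1-\eta)$. For small $\eta$ it percolates~\cite{Liggett}, and the process would survive for some $\lambda<\lambda_c$.

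\textit{(iv) Choice of the width.} Let $m=m(n)$ be the smallest positive integer with $V_m\ge H_m$. It exists because $V_m\to1$ and $H_m\to0$ as $m\to\infty$. By Eq.~(\ref{Criterion}) we have $V_m\ge\eta$, so $m(n)\to\infty$, since the process dies out in any fixed strip. The same equation gives $H_{m-1}\ge\eta$ and $V_{m-1},H_m\le1-\eta$. For $m\ge20$ we have $H(8m,2n)\ge H_{m-1}$, so step~(ii) applies with $p=\eta$. Requiring the sites $(0,i)$ or $(i,i)$ to be open for $0\le i\le K+10$, we get for every integer $K\ge1$
\begin{equation}
\label{Lower}
V(10m,Kn)\ge c_K\,,\qquad H(Km,52Kn)\ge c_K\,,
\end{equation}
with $c_K>0$ independent of $n$. Eqs.~(\ref{EasyV}) and~(\ref{EasyH}) with $l=10m-10$ and $k=9m$ give
\begin{equation}
\label{Upper}
V(Km,n)\le1-c_K\,,\qquad H(9m,Kn)\le1-c_K\,.
\end{equation}

\textit{(v) Growth of the width.} Let $M_n=\max_{\tau\le n}X_\tau$, so that $w(n)=\langle M_n\rangle$. After time $n$ the process is dominated by the one restarted from the half-line $x\le X_n$. Hence, with an independent copy $M'$ of $M_{n'}$,
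\begin{equation}
\label{Sub}
\fl M_{n+n'}\;\le\;\max\{M_n,X_n+M'\}\;=\;M_n+M'-\min\{M',M_n-X_n\}\,.
\end{equation}
In particular $w$ is subadditive. Since $\Prob(M_n\ge9mk)\le H(9m,n)^k\le(1-\eta)^k$, we have $w(n)\le Cm$. The open sites $(i-10,i)$ with $0\le i\le11$ give $w(52n)\ge cm$. Therefore $w(n)\asymp m(n)$. Together with the exponential tail of $M_n/m$ this implies $\langle\min\{M_n,m\}\rangle\ge cm$.

A path from $x\le0$ at time $0$ to $x\ge-m$ at time $n$ either stays in $[-10m,9m]$ or crosses one of the strips $[-10m,-m]$ and $[0,9m]$ from left to right. Thus $\Prob(X_n<-m)\ge\bar V(19m,n)\bar H(9m,n)^2\ge c$. Averaging Eq.~(\ref{Sub}) with $n'=n$ and using $M_n\ge0$, we find $w(2n)\le(2-c)\,w(n)$. This is the first part of Eq.~(\ref{Growth}). For the second part note that $V(Lm(n),Kn)\le(1-c_L)^K$, whereas $V(10m(Kn),Kn)\ge\eta$. For any given $L$ this forces $10m(Kn)>Lm(n)$ once $K$ is large.

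\textit{(vi) Arbitrary aspect ratios.} Given $K$, we apply Eqs.~(\ref{Lower}) and~(\ref{Upper}) at the scale $n'=n/L$, with $m'=m(n')$ and $L$ large but fixed. By Eq.~(\ref{Growth}) we can choose $L\ge K$ such that $10m'\le w(n)/K$ and $\lfloor L/52K\rfloor\,m'\ge Kw(n)$ for all large $n$. Then $V(w(n)/K,Kn)$ and $H(Kw(n),n/K)$ are bounded away from $0$, while $V(Kw(n),n/K)$ and $H(w(n)/K,Kn)$ are bounded away from $1$. By monotonicity in the side lengths this proves Eq.~(\ref{RSW}).

\vglue 6mm

\end{document}
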